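\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A direct proof of positivity for the clamped plate under high tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:}
Eichmann and Sch\"atzle proved in every dimension that the clamped solution of $\Delta^2u-\gamma\Delta u=f\geq0$ is positive once $\gamma$ exceeds a threshold determined by the domain and by a lower bound $\tau$ for $\|f\|_{L^1}/\|f\|_{L^\infty}$. We give a short proof, which applies the second order maximum principle to one auxiliary function. It needs no blow-up limit, no Liouville theorem and no fourth order a priori estimate. It also shows that the threshold grows at most polynomially in $1/\tau$.
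\end{quote}

\section{Introduction}\label{intro}

Let $\Omega\subset\R^n$ be a bounded domain with outer unit normal $\nu$. The deflection of a clamped plate under a load $f$ and a tension $\gamma\geq0$ is described by
\begin{equation}\label{plate}
\left\{\begin{array}{cl}
\Delta^2u-\gamma\Delta u=f&\mbox{in }\Omega,\\
u=\partial_\nu u=0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
For $\gamma=0$, Boggio and Hadamard expected $f\geq0$ to imply $u\geq0$ on convex domains. This is true on balls \cite{Bo}, but false on a strip \cite{Du48} and on eccentric ellipses \cite{Ga}. The history is told in \cite[\S1.2]{GGS}.

For large $\gamma$ the plate resembles a membrane, so one may hope to recover positivity. On an interval it holds for every $\gamma>0$ by Grunau \cite{Gr}. Cassani and Tarsia \cite{CT} raised the question for general domains and treated $n=2,3$. Eichmann and Sch\"atzle \cite{ES} obtained a result in all dimensions. As in their paper, we put $\gamma=\eps^{-2}$ and study the equivalent problem
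\begin{equation}\label{equ}
\left\{\begin{array}{cl}
\eps^2\Delta^2u_\eps-\Delta u_\eps=f&\mbox{in }\Omega,\\
u_\eps=\partial_\nu u_\eps=0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
If $\partial\Omega\in C^4$ and $f\in L^\infty(\Omega)$, it has a unique solution, which lies in $W^{4,p}(\Omega)$ for all $1<p<\infty$ and hence in $C^3(\overline\Omega)$, see \cite[Corollary 2.21]{GGS}. The following is \cite[Theorem 1.1]{ES}, with the dependence on $\tau$ made explicit.

\begin{theorem}\label{main}
Let $n\geq1$ and let $\Omega\subset\R^n$ be open, bounded and connected with $\partial\Omega\in C^4$. There is $c_0=c_0(\Omega)>0$ with the following property. If $\tau>0$ and $f\in L^\infty(\Omega)$ satisfy
\[
f\geq0\quad\mbox{and}\quad\int_\Omega f\,dx\geq\tau\|f\|_{L^\infty(\Omega)}>0,
\]
then
\[
u_\eps>0\quad\mbox{in }\Omega\quad\mbox{for all }0<\eps\leq\eps_0:=c_0\tau^8.
\]
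\end{theorem}

We have not tried to optimize the exponent. The proof in \cite{ES} is by contradiction and gives no direct control of the threshold, as pointed out in \cite[\S4]{Ei}. It extracts blow-up limits at the boundary by Harnack's inequality and the fourth order estimates of Agmon, Douglis and Nirenberg. It then identifies them by a Liouville theorem for $\Delta^2-\Delta$ on the half space.

We replace these steps by one identity, which is easiest to see on the half space $\{x_n>0\}$. Suppose that $U$ is clamped there, that $E:=U-\Delta U$ is harmonic, and that $U$, $\nabla U$ and $E$ are bounded. Then $Q:=x_nE+2\partial_nU-U$ satisfies
\[
Q-\Delta Q=(x_n-1)E\quad\mbox{for }x_n>0,\qquad Q=0,\quad\partial_nQ=-E\quad\mbox{for }x_n=0.
\]
Comparing $Q$ with a function of $x_n$ gives
\[
\sup|E|=\sup_{x_n=0}|\partial_nQ|\leq\sup|E|\int_0^\infty|t-1|e^{-t}\,dt=\frac2e\,\sup|E|,
\]
so $E=0$, because $2<e$. The gap between $2/e$ and $1$ leaves room for the errors caused by $f$ and by a curved boundary, so the comparison can be made in $\Omega$ itself for fixed $\eps$. We do this in \S\ref{lap}, using two estimates from \S\ref{prelim} and an explicit barrier from Appendix \ref{app}. The same comparison yields a first order differential inequality for $u_\eps$ along each inner normal. Positivity follows from it in \S\ref{pos}.

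Several ingredients come from earlier work. From \cite{ES} we take the rescaling by $\eps$, the focus on the boundary values of $\Delta u_\eps$, and the observation that $u_\eps-\eps^2\Delta u_\eps$ differs from the membrane solution by a harmonic function. The function $Q$ adapts the classical fact that $x_n\Delta U-2\partial_nU$ is harmonic for biharmonic $U$, which is closely related to the reflection principles of Duffin \cite{Du55} and Huber \cite{Hu}. Proposition \ref{hopf} is a case of the uniform Hopf lemma of Morel and Oswald, and we prove it along the lines of Brezis and Cabr\'e \cite[Lemma 3.2]{BC}. No result of \cite{ES} is assumed.

\section{Preliminary estimates}\label{prelim}

By linearity we may suppose that
\[
0\leq f\leq1,\qquad\int_\Omega f\,dx\geq\tau,
\]
so that $\tau\leq|\Omega|$. We write $u:=u_\eps$, $d:=\operatorname{dist}(\cdot,\partial\Omega)$ and $L:=1-\Delta$. The constants $c,C>0$ may change from line to line and \emph{depend only on $\Omega$}.

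Since $\partial\Omega$ is compact and $C^2$, we have $|\{x\in\Omega:d(x)<\lambda\}|\leq C\lambda$ for all $\lambda>0$, and there is $r>0$ such that $\Omega$ has an interior and an exterior tangent ball of radius $r$ at every boundary point. Throughout we assume
\[
0<\eps\leq\min\{1,r/(2n)\}.
\]

We use the weak maximum principle for $-\Delta$ and $L$, for functions in $W^{2,n}_{loc}$ that are continuous up to the boundary \cite[Theorem 9.1]{GT}. We also use that for $k\in L^\infty(\Omega)$ the solution of $-\Delta z=k$ in $\Omega$, $z=0$ on $\partial\Omega$, lies in $W^{2,p}(\Omega)$ for all $p<\infty$ and satisfies
\begin{equation}\label{reg}
\|z\|_{C^{1,1/2}(\overline\Omega)}\leq C\|k\|_{L^\infty(\Omega)},
\end{equation}
by \cite[Theorem 9.15, Lemma 9.17]{GT} and Sobolev embedding.

Let $u_0$ be the membrane solution,
\[
-\Delta u_0=f\quad\mbox{in }\Omega,\qquad u_0=0\quad\mbox{on }\partial\Omega.
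\]
Then $u_0\geq0$, and its slope $\beta:=-\partial_\nu u_0=|\nabla u_0|$ on $\partial\Omega$ is at most $C$ by \eqref{reg}. The next proposition is the only place where $\tau$ enters.

\begin{proposition}\label{hopf}
We have $\beta\geq c\tau^2$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Fix a ball $B=B_\rho(a)$ with $B_{3\rho}(a)\subset\subset\Omega$, and let $-\Delta\zeta=\chi_B$ in $\Omega$, $\zeta=0$ on $\partial\Omega$. As $\Omega$ is connected, the strong maximum principle and Hopf's lemma give $\zeta\geq cd$. Choosing $\lambda=\tau/(2C)$ in $\int_\Omega fd\,dx\geq\lambda(\tau-C\lambda)$, we obtain
\[
\int_Bu_0\,dx=\int_\Omega f\zeta\,dx\geq c\tau^2.
\]
For $x\in\overline B$ we have $B\subset B_{2\rho}(x)\subset\Omega$, so the mean value inequality gives $u_0(x)\geq c\tau^2$. Hence $u_0\geq c\tau^2\zeta$ on $\overline B$. By the maximum principle this extends to $\Omega\setminus\overline B$, where $\zeta$ is harmonic. Thus $u_0\geq c\tau^2d$ in $\Omega$, and the assertion follows.
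\end{proof}

Next we put
\[
w:=u-\eps^2\Delta u,\qquad M:=\max_{\partial\Omega}|\eps\Delta u-\beta|<\infty.
\]
By \eqref{equ} we have $-\Delta w=f$. Given any boundary point, we can arrange by a rigid motion that it is the origin and that
\begin{equation}\label{coord}
0\in\partial\Omega,\qquad\nu(0)=-e_n.
\end{equation}
We then write $\beta_0:=\beta(0)$. No constant will depend on the chosen point.

\begin{proposition}\label{affine}
In the coordinates \eqref{coord} we have
\[
|w(x)-\beta_0(x_n-\eps)|\leq\eps M+C|x|^{3/2}+C\eps|x|^{1/4}\quad\mbox{for }x\in\overline\Omega.
\]
\end{proposition}

\begin{proof}
Let $b,h\in C^0(\overline\Omega)$ be the harmonic functions with boundary values $\beta$ and $|x|^2$, respectively. It suffices to show
\[
|w-u_0+\eps b|\leq\eps M,\qquad|u_0-\beta_0x_n|\leq C|x|^{3/2},\qquad|b-\beta_0|\leq C|x|^{1/4}.
\]
The first estimate holds because $w-u_0+\eps b$ is harmonic with boundary values $\eps(\beta-\eps\Delta u)$. The second is Taylor's formula with \eqref{reg}. For the third, \eqref{reg} gives $|b-\beta_0|\leq C|x|^{1/2}=Ch^{1/4}$ on $\partial\Omega$. Since $h^{1/4}$ is superharmonic, $|b-\beta_0|\leq Ch^{1/4}$ in $\Omega$. Finally $h\leq C|x|$, by \eqref{reg} for $z=h-|x|^2$.
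\end{proof}

\section{Boundary values of the Laplacian}\label{lap}

We now show that $M$ is small. In the coordinates \eqref{coord} we define on $\Omega_\eps:=\eps^{-1}\Omega$
\[
U(x):=\eps^{-1}u(\eps x),\qquad E:=LU-\beta_0(x_n-1).
\]
Then $U$ and $\nabla U$ vanish on $\partial\Omega_\eps$, and $LU(x)=\eps^{-1}w(\eps x)$. From $-\Delta w=f$ and Proposition \ref{affine} we get
\begin{equation}\label{E}
|\Delta E|\leq\eps,\qquad|E|\leq M+C\eps^{1/4}(1+|x|^2)\quad\mbox{in }\Omega_\eps.
\end{equation}
Put $R:=r/\eps\geq2n$. The open ball $B_R(Re_n)$ lies inside $\Omega_\eps$ and $B_R(-Re_n)$ lies outside. Hence $te_n\in\Omega_\eps$ for $0<t\leq2$, and
\begin{equation}\label{flat}
|x_n|\leq\frac{|x|^2}{2R}\leq C\eps|x|^2\quad\mbox{on }\partial\Omega_\eps.
\end{equation}
We need two functions of one variable,
\[
\varphi(t):=3-t-3e^{-t},\qquad g(t):=|t-1|+e^{-|t-1|}.
\]
Note that $g\in C^2(\R)$ with
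\begin{equation}\label{g}
g-g''=|t-1|,\qquad|g'|\leq1,\qquad g(0)+g'(0)=2/e.
\end{equation}
Here is the main estimate.

\begin{proposition}\label{key}
For $0\leq t\leq2$ the function $y(t):=U(te_n)$ satisfies
\begin{equation}\label{keyest}
\big|tE(te_n)+2y'(t)-y(t)-\beta_0\varphi(t)\big|
\leq M\big(g(t)-g(0)e^{-t}\big)+C\eps^{1/4}(1+M)\,t.
\end{equation}
\end{proposition}

\begin{proof}
Consider
\[
Q:=x_nE+2\partial_nU-U+\beta_0(x_n-3),
\]
which lies in $W^{2,p}(\Omega_\eps)$ for all $p<\infty$. By the product rule and $LU=E+\beta_0(x_n-1)$,
\begin{align*}
L(x_nE)&=x_nE-2\partial_nE-x_n\Delta E,\\
L(2\partial_nU-U)&=2\partial_nE-E-\beta_0(x_n-3).
\end{align*}
The terms with $\partial_nE$ cancel in the sum, and we find
\[
LQ=(x_n-1)E-x_n\Delta E\quad\mbox{in }\Omega_\eps,\qquad
Q=x_n(E+\beta_0)-3\beta_0\quad\mbox{on }\partial\Omega_\eps.
\]
For either sign let $Y:=\pm Q-Mg(x_n)$. By \eqref{E} and \eqref{g} we have in $\Omega_\eps$
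\[
LY\leq|x_n-1|\,(|E|-M)+\eps|x_n|\leq C\eps^{1/4}(1+|x|^4).
\]
Using also \eqref{flat}, we have on $\partial\Omega_\eps$
\[
Y-Y(0)\leq|x_n|\,(|E|+\beta_0+M)\leq C\eps(1+M)(|x|^2+|x|^4).
\]
Moreover $Y(0)=\mp3\beta_0-Mg(0)$, so $|Y(0)|\leq C(1+M)$. The barrier Lemma \ref{barrier} with $\delta=C\eps^{1/4}(1+M)$ gives $Y(te_n)\leq Y(0)e^{-t}+C\eps^{1/4}(1+M)t$ for $0\leq t\leq2$. In terms of $Q$ this reads
\[
\pm\big(Q(te_n)+3\beta_0e^{-t}\big)\leq M\big(g(t)-g(0)e^{-t}\big)+C\eps^{1/4}(1+M)\,t,
\]
which is \eqref{keyest}.
\end{proof}

Letting $t\downarrow0$ in this estimate bounds $M$ by a fraction of itself, up to a small error.

\begin{proposition}\label{small}
There is $\eps_1=\eps_1(\Omega)>0$ such that $M\leq C\eps^{1/4}$ for $\eps\leq\eps_1$.
\end{proposition}

\begin{proof}
Choose the origin in \eqref{coord} at a point where $M$ is attained, so that $M=|\Delta U(0)-\beta_0|$. Since $\nabla U$ vanishes on $\partial\Omega_\eps$, so do its tangential derivatives. Therefore
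\[
y(0)=y'(0)=0,\qquad y''(0)=\Delta U(0),\qquad E(0)=\beta_0-\Delta U(0).
\]
Divide \eqref{keyest} by $t$ and let $t\downarrow0$. As $\varphi(0)=0$ and $\varphi'(0)=2$, the left side tends to $|E(0)+2\Delta U(0)-2\beta_0|=M$. With \eqref{g} we obtain
\[
M\leq\frac2e\,M+C\eps^{1/4}(1+M).
\]
Since $2/e<1$, the terms with $M$ on the right can be absorbed for small $\eps$.
\end{proof}

\section{Positivity}\label{pos}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps\leq c_0\tau^8$. As $\tau\leq|\Omega|$, all previous restrictions on $\eps$ are met if $c_0=c_0(\Omega)$ is small enough.

\textbf{Claim 1:} If $c_0$ is small enough, then $u>0$ on $\{x\in\Omega:d(x)\leq2\eps\}$ and $w>0$ on $\{x\in\Omega:d(x)=2\eps\}$.

Take any boundary point as the origin in \eqref{coord}, and let $0<t\leq2$. By Proposition \ref{small} and \eqref{E}, both $M$ and $|E(te_n)|$ are at most $C\eps^{1/4}$. We have $g(t)-g(0)e^{-t}\leq3t$. Also $\varphi(t)\geq t/4$, because $\varphi$ is concave with $\varphi(0)=0$ and $\varphi(2)=1-3e^{-2}>1/2$. So \eqref{keyest} and the definition of $E$ give
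\[
2y'(t)-y(t)\geq\Big(\frac{\beta_0}4-C\eps^{1/4}\Big)t,\qquad
\eps^{-1}w(2\eps e_n)=\beta_0+E(2e_n)\geq\beta_0-C\eps^{1/4}.
\]
Now $\beta_0\geq c\tau^2$ by Proposition \ref{hopf}, while $\eps^{1/4}\leq c_0^{1/4}\tau^2$. Thus both right sides are positive for small $c_0$. In particular $e^{-t/2}y(t)$ is strictly increasing on $[0,2]$, and it vanishes at $0$. Hence $u(\eps te_n)=\eps y(t)>0$ for $0<t\leq2$. The claim follows, since every $x\in\Omega$ equals $x_0-d(x)\nu(x_0)$ for a nearest boundary point $x_0$.

\textbf{Claim 2:} We have $u>0$ on $\Omega':=\{x\in\Omega:d(x)>2\eps\}$.

By Claim 1, $u$ and $w$ are positive on $\partial\Omega'$. As $-\Delta w=f\geq0$, we get $w>0$ in $\Omega'$. If the minimum of $u$ over $\overline{\Omega'}$ were nonpositive, it would be attained at a point of $\Omega'$. There $\Delta u\geq0$ and so $w=u-\eps^2\Delta u\leq0$, which is impossible.

The two claims cover all of $\Omega$.
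\end{proof}

\appendix

\section{A barrier at a boundary point}\label{app}

The following lemma is a variant of the standard exterior sphere argument for boundary gradient estimates, cf.\ \cite[\S14.1]{GT}. It does not involve the plate equation. We keep the coordinates \eqref{coord} and the notation $\Omega_\eps=\eps^{-1}\Omega$, $R=r/\eps\geq2n$.

\begin{lemma}\label{barrier}
Let $\delta\geq0$ and let $Y\in W^{2,n}(\Omega_\eps)\cap C^0(\overline{\Omega_\eps})$ satisfy
\[
LY\leq\delta(1+|x|^4)\quad\mbox{a.e.\ in }\Omega_\eps,\qquad
Y-Y(0)\leq\delta(|x|^2+|x|^4)\quad\mbox{on }\partial\Omega_\eps.
\]
Then
\[
Y(te_n)\leq Y(0)e^{-t}+C\big(\delta+\eps|Y(0)|\big)t\quad\mbox{for }0\leq t\leq2.
\]
\end{lemma}

\begin{proof}
Let $s(x):=|x+Re_n|-R\geq0$ be the distance from $x\in\overline{\Omega_\eps}$ to the exterior ball, so that $s(te_n)=t$. In $\Omega_\eps$ we have
\[
0\leq L(e^{-s})=\frac{n-1}{R+s}\,e^{-s}\leq\frac nR\leq\frac12.
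\]
On $\partial\Omega_\eps$ we have by \eqref{flat}
\[
0\leq1-e^{-s}\leq s\leq\frac{(R+s)^2-R^2}{2R}=x_n+\frac{|x|^2}{2R}\leq\frac{|x|^2}R.
\]
With $\delta':=\delta+n|Y(0)|/R$, the function $Z:=Y-Y(0)e^{-s}$ therefore satisfies
\[
LZ\leq\delta'(1+|x|^4)\quad\mbox{in }\Omega_\eps,\qquad
Z\leq\delta'(|x|^2+|x|^4)\quad\mbox{on }\partial\Omega_\eps.
\]
Let $\Psi:=|x|^2+|x|^4+A(1-e^{-s})$ with $A:=(4n+8)^2$. Then
\[
L\Psi\geq|x|^4-(4n+7)|x|^2-2n+\frac A2\geq\frac12\,(1+|x|^4),
\]
and the maximum principle gives $Z\leq2\delta'\Psi$ in $\Omega_\eps$. It remains to note that $\Psi(te_n)\leq(10+A)t$ for $0\leq t\leq2$.
\end{proof}

\end{document}
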